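\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\widetilde{\mathcal{L}}}
\newcommand{\tp}{\widetilde{p}}
\newcommand{\tn}{\widetilde{\nu}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rr}{\Upsilon}
\newcommand{\ca}{\circledast}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

\title{Two-sided heat kernel estimates for L\'evy-type operators of variable order}
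\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the heat kernel $p$ of the operator with jump intensity $\kappa(x,z)|z|^{-d-\alpha(x)}$. The coefficients are H\"older continuous in $x$, or satisfy a Dini-type condition, and $\kappa$ is only measurable in $z$. If $\kappa$ is even in $z$, the order $\alpha$ may range over any compact subset of $(0,2)$. If $\alpha$ stays on one side of $1$, no symmetry is needed. For bounded times and distances we prove
$$p(t,x,y)\asymp t^{-d/\alpha(x)}\wedge t|x-y|^{-d-\alpha(x)}\,.$$
At large distances this formula is false unless $\alpha$ is constant. We give two-sided estimates on the whole space, in the form of an explicit series over chains of long jumps. We show that in general the series cannot be truncated, and we reduce it to two terms when $\alpha$ is periodic.
\end{abstract}

\maketitle

\section{Introduction}

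The purpose of this paper is to find matching upper and lower bounds for the heat kernels of stable-like operators whose order depends on the position. These operators were introduced by Bass \cite{Bass}. The best general pointwise estimates so far are due to Chen, Chen and Wang \cite{CCW}. They do not match off the diagonal, and for general jump coefficients they require the order to be nearly constant. We close the gap and remove the restriction.

Let $d\in\mathbb N$. We consider Borel functions $\alpha$ on $\Rd$ and $\kappa$ on $\Rd\times\Rd$ such that
\begin{equation}\label{e:bounds}
0<\alpha_1\leq\alpha(x)\leq\alpha_2<2\,,\qquad 0<\kappa_0\leq\kappa(x,z)\leq\kappa_1\,.
\end{equation}
We suppose that there is a non-decreasing $\omega\colon(0,\infty)\to[0,\infty)$ with $\int_0^1\omega(u)\,du/u<\infty$ and
\begin{equation}\label{e:dini}
|\alpha(x)-\alpha(y)|\log(2+1/u)+|\kappa(x,z)-\kappa(y,z)|\leq\omega(u)\,,\qquad |x-y|\leq u\,,\ z\in\Rd\,.
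\end{equation}
This is so if $\alpha$ and $\kappa(\cdot,z)$ are H\"older continuous of any positive exponent, uniformly in $z$. We put
$$\nu_x(z):=\kappa(x,z)|z|^{-d-\alpha(x)}\,.$$

\begin{defn}
We say that (V) holds if \eqref{e:bounds}, \eqref{e:dini} and one of the following are satisfied:
\begin{enumerate}
\item[(V1)] $\alpha_1>1$,
\item[(V2)] $\alpha_2<1$,
\item[(V3)] $\kappa(x,z)=\kappa(x,-z)$ for all $x,z\in\Rd$.
\end{enumerate}
\end{defn}

The operator is defined on $C_b^2(\Rd)$ by
\begin{align}
\LL f(x)&:=\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<1}\,z\cdot\nabla f(x)\big)\nu_x(z)\,dz &&\text{in the cases (V1), (V3)},\label{e:op1}\\
\LL f(x)&:=\int_{\Rd}\big(f(x+z)-f(x)\big)\nu_x(z)\,dz &&\text{in the case (V2)}.\label{e:op2}
\end{align}
The first theorem identifies the object to be estimated.

\begin{theorem}\label{t:exist}
Assume {\rm (V)}. There is exactly one continuous function $p\geq0$ on $(0,\infty)\times\Rd\times\Rd$ such that $\int_{\Rd}p(t,x,y)\,dy=1$ and, for all $f\in C_c^\infty(\Rd)$, $t>0$, $x\in\Rd$,
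\begin{equation}\label{e:forward}
\int_{\Rd}p(t,x,y)f(y)\,dy=f(x)+\int_0^t\int_{\Rd}p(s,x,y)\LL f(y)\,dy\,ds\,.
\end{equation}
The martingale problem for $(\LL,C_c^\infty(\Rd))$ is well posed, and its solution $X=(X_t)_{t\geq0}$ is a Markov process with the transition density $p$.
\end{theorem}

We call $p$ the heat kernel of $\LL$. Its local behaviour is described by
$$\rr_t(x,y):=t^{-d/\alpha(x)}\wedge\frac{t}{|x-y|^{d+\alpha(x)}}\,.$$

\begin{theorem}\label{t:local}
Assume {\rm (V)}. For all $T,R>0$ there is $c\geq1$ such that
$$c^{-1}\rr_t(x,y)\leq p(t,x,y)\leq c\,\rr_t(x,y)\,,\qquad t\in(0,T]\,,\ |x-y|\leq R\,.$$
\end{theorem}

For the global estimates we compose kernels by $FH(x,y):=\int_{\Rd}F(x,z)H(z,y)\,dz$, and $J^n$ denotes the $n$-fold composition. Let
$$J(x,y):=(1+|x-y|)^{-d-\alpha(x)}\,,\qquad G_t(x,y):=\ind_{|x-y|\leq1}\int_0^t\rr_s(x,y)\,ds\,,$$
and for $\gamma>0$,
\begin{equation}\label{e:Theta}
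\Theta_\gamma(t,x,y):=\ind_{|x-y|\leq1}\rr_t(x,y)+\sum_{n=1}^\infty\frac{(\gamma t)^{n-1}}{(n-1)!}\,G_tJ^n(x,y)\,.
\end{equation}
The function $\Theta_\gamma$ is built from $\alpha$ alone. The $n$-th term of the series corresponds to a local motion followed by $n$ long jumps.

\begin{theorem}\label{t:global}
Assume {\rm (V)}. For every $T>0$ there is $c\geq1$ such that the following hold for all $t\in(0,T]$.
\begin{enumerate}
\item[\rm(1)] For all $x,y\in\Rd$,
$$c^{-1}\Theta_{1/c}(t,x,y)\leq p(t,x,y)\leq c\,\Theta_c(t,x,y)\,.$$
\item[\rm(2)] If $r=|x-y|\geq1$, then
$$c^{-1}\int_0^t\E^x\big[r^{-d-\alpha(X_s)}\big]ds\leq p(t,x,y)\leq c\int_0^t\E^x\big[r^{-d-\alpha(X_s)}\big]ds\,.$$
\end{enumerate}
\end{theorem}

The constants in Theorems~\ref{t:local} and~\ref{t:global} depend only on $\sigma:=(d,\alpha_1,\alpha_2,\kappa_0,\kappa_1,\omega)$, $T$ and $R$. The last theorem describes the tails and shows that the form of Theorem~\ref{t:global}(1) cannot be simplified in general.

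\begin{theorem}\label{t:tails}
Assume {\rm (V)}. Let $T>0$ and $\alpha_*:=\inf\alpha$.
\begin{enumerate}
\item[\rm(1)] {\rm(Tail exponent)} Fix $t>0$ and $x\in\Rd$, and let $|y|\to\infty$. Then
$$\frac{\log p(t,x,y)}{\log|y|}\longrightarrow-d-\alpha_*\,.$$
The product $|y|^{d+\alpha_*}p(t,x,y)$ stays between two positive constants if the set $\{\alpha=\alpha_*\}$ has positive Lebesgue measure, and tends to zero otherwise.
\item[\rm(2)] {\rm(Periodic order)} If $\alpha$ is $\mathbb Z^d$-periodic, then for $t\in(0,T]$ and $r=|x-y|\geq1$,
$$p(t,x,y)\asymp r^{-d}\Big(\int_{\Rd}G_t(x,z)\,r^{-\alpha(z)}dz+t^2\int_{[0,1]^d}r^{-\alpha(z)}dz\Big),$$
with constants depending only on $\sigma$ and $T$.
\item[\rm(3)] {\rm(Optimality)} Suppose that $\alpha$ does not attain its infimum. There is $\varepsilon\in(0,1)$ such that for all $t\in(0,T]$, $x\in\Rd$ and $n\geq1$,
$$\lim_{|y|\to\infty}\frac{G_tJ^n(x,y)}{p(t,x,y)}=0\,,\qquad\lim_{|y|\to\infty}\frac{p(\varepsilon t,x,y)}{p(t,x,y)}=0\,.$$
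\end{enumerate}
\end{theorem}

\begin{remark}
By Theorems~\ref{t:local}, \ref{t:global}(2) and~\ref{t:tails}(1), the estimate $p\asymp\rr$ holds on $(0,T]\times\Rd\times\Rd$ if and only if $\alpha$ is constant.
\end{remark}

\begin{remark}
The function $p(\varepsilon t,x,y)$ is the heat kernel for the coefficient $\varepsilon\kappa$. So in the situation of Theorem~\ref{t:tails}(3), operators with comparable jump intensities have heat kernels that are not comparable. Hence the two values of $\gamma$ in Theorem~\ref{t:global}(1) cannot be replaced by a single one that is independent of $\kappa$. Moreover, no finite part of the series \eqref{e:Theta} gives an upper bound.
\end{remark}

\begin{example}\label{ex:1}
Let $d\geq2$, $\kappa\equiv1$ and $\alpha(x)=1+(2d)^{-1}\sum_{i=1}^d\sin^2(\pi x_i)$. Then $\alpha(z)-1\asymp{\rm dist}(z,\mathbb Z^d)^2$. For $r\geq2$ put $\delta=(\log r)^{-1/2}$. For $s\leq1$ we have
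$$\int_{[0,1]^d}r^{1-\alpha(z)}dz\asymp\delta^d\,,\qquad\int_{|z|\leq1}\rr_s(0,z)\,r^{1-\alpha(z)}dz\asymp1\wedge(\delta/s)^d\,.$$
Theorem~\ref{t:tails}(2) gives
$$p(t,0,y)\asymp|y|^{-d-1}\big(t\wedge(\log|y|)^{-1/2}\big)\,,\qquad t\leq1\,,\ |y|\geq2\,.$$
For a fixed $x\notin\mathbb Z^d$ and large $|y|$ it gives $p(1,x,y)\asymp|y|^{-d-1}(\log|y|)^{-d/2}$.
\end{example}

We now compare these statements with earlier work. For a constant order, two-sided estimates were obtained by Levi's method \cite{Levi} in \cite{CZ} for even $\kappa$, and in \cite{CZ2,Jin1,GS} without symmetry. Our three cases follow the classification in \cite{GS}.

For a variable order, well-posedness of the martingale problem goes back to \cite{Bass}, and general coefficients are treated in \cite{Jin2}. Transition densities were constructed in \cite{Negoro,Kol,Kuhn}. In particular, for smooth coefficients Kolokoltsov \cite{Kol} expanded the density around a stable one and derived upper bounds. Knopova, Kulik and Schilling \cite{KKS} constructed the process for very general, possibly singular, jump measures, with integral and on-diagonal estimates. Thus the novelty of this paper lies in Theorems~\ref{t:local}--\ref{t:tails}. We prove Theorem~\ref{t:exist} because the estimates rest on the same construction.

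The closest paper is \cite{CCW}, which asks for upper and lower bounds of $p$ in the case (V3) with H\"older coefficients. Let $t\leq1$ and $r=|x-y|$. For $\kappa$ independent of $z$, \cite[Theorem~1.1]{CCW} gives the sharp estimate for $r\leq t^{1/\alpha(x)}$ and the local lower bound of Theorem~\ref{t:local}. The off-diagonal upper bounds there are constant multiples of
$$\frac{t}{r^{d+\alpha_2}}\wedge\frac{t^{1-\epsilon}}{r^{d+\alpha(x)}}\quad\text{for }t^{1/\alpha(x)}\leq r<1\,,\qquad\quad\frac{t}{r^{d+\alpha_1}}\quad\text{for }r\geq1\,,$$
with any $\epsilon>0$. For $\kappa$ depending on $z$, \cite[Theorem~1.2]{CCW} assumes $\alpha_2/\alpha_1-1<\beta/\alpha_2$, where $\beta<\alpha_2/2$ is a H\"older exponent of the coefficients. These bounds then acquire the further factor $t^{1-\alpha_2/\alpha_1}$.

The kernel of \cite{CCW} satisfies \eqref{e:forward}, so it coincides with ours. In the arXiv version of that paper the lower bound $p\geq c\rr$ is stated for all $x,y$. Example~\ref{ex:1} shows that it has to be restricted to bounded distances: a process started at a strict minimum of $\alpha$ leaves it at once. The paper \cite{CCW} also proves the pointwise backward equation and gradient estimates, which we do not address. Nor do we treat non-even $\kappa$ when $\alpha$ comes arbitrarily close to~$1$.

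The losses in \cite{CCW} have the following source. The kernel frozen at $y$ is smooth on the scale $t^{1/\alpha(y)}$. Applying to it an operator of order $\alpha(x)$ costs $t^{-\alpha(x)/\alpha(y)}$, which may be much larger than $1/t$. We avoid this by cutting the frozen kernel off at $|x-y|\approx\sqrt t$. A related time-dependent truncation, made on the L\'evy measure, appears in \cite{KKS}. The resulting error is not small pointwise, but its integrals in $x$ and in $y$ are integrable in time. This is enough for a 3G-type inequality, used as in \cite{CZ,GS}, to produce a sharp pointwise bound. We apply this scheme to short jumps only, and add the long jumps afterwards in the manner of Meyer, see \cite{BGK}. Uniqueness is obtained by testing against the parametrix, as in Bass and Perkins \cite{BP}.

In Section~\ref{sec:frozen} we estimate the frozen kernels. In Section~\ref{sec:levi} we construct the heat kernel for short jumps and bound it from both sides. The theorems are proved in Section~\ref{sec:main}. Section~\ref{sec:app} contains the properties of the bound function and the convolution inequalities, and does not depend on the other sections.

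We conclude with notation. Replacing $\kappa$ by $T\kappa$ changes $p(t,x,y)$ into $p(Tt,x,y)$, and $\rr_{Tt}\asymp\rr_t$, $G_{Tt}\asymp G_t$. Therefore {\bf we assume (V) and $t\in(0,1]$ from now on}. The letter $c$ stands for positive constants that depend only on $\sigma$ and may change from line to line. We write $f\asymp g$ if $c^{-1}g\leq f\leq cg$. Further dependences are indicated. We put $\ell_t(x):=t^{1/\alpha(x)}\leq\sqrt t$ and define \emph{the bound function}
\begin{equation}\label{e:rho}
\rho_t(x,y):=\big(t+D(x,y)\big)^{-1-d/\alpha(y)}\,,\qquad D(x,y):=(|x-y|\wedge1)^{\alpha(y)}\,.
\end{equation}
For time-dependent kernels let
$$(F\ca H)_t:=\int_0^tF_sH_{t-s}\,ds\,,\qquad [F](t):=\sup_x\int_{\Rd}|F_t(x,y)|\,dy\ \vee\ \sup_y\int_{\Rd}|F_t(x,y)|\,dx\,.$$
Kernels act on functions on their right and on measures on their left. We fix $\chi\in C_c^\infty(B(0,2))$ such that $0\leq\chi\leq1$ and $\chi=1$ on $B(0,1)$.

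\section{Analysis of the frozen heat kernels}\label{sec:frozen}

Let $c_0:=2^{-d-3}\kappa_0$ and $\tn_x(z):=(\nu_x(z)-c_0)\ind_{|z|<2}$. Then
$$\tfrac12\,\nu_x(z)\ind_{|z|<2}\leq\tn_x(z)\leq\nu_x(z)\,.$$
We denote by $\tL$ the operator \eqref{e:op1} or \eqref{e:op2} with $\tn_x$ in place of $\nu_x$. By $\tL^w$ we denote the L\'evy operator obtained by using $\tn_w$ at every point, so that $\tL f(x)=\tL^xf(x)$. For each $\ell\in(0,1]$ we can write
\begin{equation}\label{e:Lell}
\tL^wf(x)=\int_{\Rd}\big(f(x+z)-f(x)-\ind_{|z|<\ell}\,z\cdot\nabla f(x)\big)\tn_w(z)\,dz+b_\ell(w)\cdot\nabla f(x)\,.
\end{equation}
Here $b_\ell(w)$ equals $-\int_{\ell\leq|z|<1}z\,\tn_w(z)dz$, $\int_{|z|<\ell}z\,\tn_w(z)dz$ and $0$ in the cases (V1), (V2) and (V3), respectively. In each case
\begin{equation}\label{e:b}
|b_\ell(w)|\leq c\,\ell^{1-\alpha(w)}\,.
\end{equation}

The characteristic exponent $\psi_w$ of $\tL^w$ is continuous in $w$. It satisfies $|\psi_w(\xi)|\leq c(1+|\xi|^2)$, and ${\rm Re}\,\psi_w(\xi)\geq c|\xi|^{\alpha(w)}$ for $|\xi|\geq1$. Hence the corresponding L\'evy process has the density
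\begin{equation}\label{e:fourier}
g_t^w(z)=(2\pi)^{-d}\int_{\Rd}e^{-i\xi\cdot z-t\psi_w(\xi)}\,d\xi\,.
\end{equation}
All its derivatives in $(t,z)$ are jointly continuous in $(t,z,w)$, and $\partial_tg_t^w(y-x)=\tL^w[g_t^w(y-\cdot)](x)$.

\subsection{Pointwise estimates}

The next lemma is standard. We include a proof because we need uniformity in $\alpha(w)$.

\begin{lemma}\label{l:frozen}
Let $\ell=\ell_t(w)$. For $k=0,1,2$ and all $z\in\Rd$,
$$|\nabla^kg_t^w(z)|\leq c\,\ell^{-k}\,t\,(\ell+|z|)^{-d-\alpha(w)}\,.$$
For every $M\geq1$ there are $t_M,c_M>0$, depending only on $\sigma$ and $M$, such that $g_t^w(z)\geq c_M\ell^{-d}$ for $t\leq t_M$ and $|z|\leq M\ell$.
\end{lemma}

\begin{proof}
Put $a=\alpha(w)$. The function $h(z)=\ell^dg_t^w(\ell z)$ is an infinitely divisible density. Its L\'evy density $n(z)=t\ell^d\tn_w(\ell z)$ is at most $\kappa_1|z|^{-d-a}$, and it is at least $(\kappa_0/2)|z|^{-d-a}$ for $|z|<2/\ell$. With compensation on the unit ball its drift is $tb_\ell(w)/\ell$, which is bounded by \eqref{e:b}. Let $n_1=n\ind_{|z|\geq1}$. Then
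$$h=e^{-\|n_1\|_1}\sum_{j=0}^\infty\frac{h_0*n_1^{*j}}{j!}\,,$$
where the density $h_0$ accounts for the drift and the jumps shorter than $1$.

The exponent of $h_0$ has real part at least $c|\xi|^{\alpha_1}$ for $|\xi|\geq1$. Each of its derivatives of positive order is $O(1+|\xi|)$, uniformly in $t$ and $w$. Thus $h_0$ stays in a bounded subset of the Schwartz space. By \eqref{e:conv} we have $n_1^{*j}(z)\leq c^j(1+|z|)^{-d-a}$ for $j\geq1$. Using \eqref{e:conv} once more we get $|\nabla^kh(z)|\leq c(1+|z|)^{-d-a}$, which is the first claim.

There is $M_0=M_0(\sigma)$ such that $h_0$ gives mass at least $1/2$ to $B(0,M_0)$. Let $L=M+M_0$, and let $t$ be so small that $2/\ell>2L+2$. By integrating over $L+1\leq|z'|\leq L+2$ we see that $n_1*n_1$ is bounded below on $B(0,L)$. The term $j=2$ now gives the second claim.
\end{proof}

\subsection{Dependence on the freezing point}

Put $\omega_t:=\omega(4\sqrt t)$.

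\begin{lemma}\label{l:coef}
Let $|x-y|\leq4\sqrt t$ and $\ell=\ell_t(y)$. Then
\begin{gather}
|\tn_x(z)-\tn_y(z)|\leq c\,\omega_t\,|z|^{-d-\alpha(y)}\,,\qquad|z|\geq\ell\,,\label{e:coef1}\\
\int_{|z|<\ell}\frac{|z|^2}{\ell^2}\,|\tn_x(z)-\tn_y(z)|\,dz+\frac{|b_\ell(x)-b_\ell(y)|}{\ell}\leq c\,\frac{\omega_t}{t}\,.\label{e:coef2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:dini} we have $|\alpha(x)-\alpha(y)|\log(e/\ell)\leq c\omega_t\leq c$. We only need to consider $|z|<2$. By the mean value theorem, for some $a$ between $\alpha(x)$ and $\alpha(y)$,
$$|z|^d|\tn_x(z)-\tn_y(z)|\leq\omega_t|z|^{-\alpha(y)}+\kappa_1|\alpha(x)-\alpha(y)|\,\big|\log|z|\big|\,|z|^{-a}\,.$$
If $\ell\leq|z|<2$, then $|\log|z||\leq\log(e/\ell)$ and so $|z|^{-a}\leq c|z|^{-\alpha(y)}$. This gives \eqref{e:coef1}.

If $|z|=s\ell$ with $s<1$, then $|\log|z||\leq\log(e/\ell)\log(e/s)$ and $|z|^{-a}\leq ct^{-1}s^{-\alpha_2}$. Hence
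$$|\tn_x(z)-\tn_y(z)|\leq c\,\omega_t\,t^{-1}|z|^{-d}s^{-\alpha_2}\log(e/s)\,.$$
This bounds the integral in \eqref{e:coef2}, and also the drift term in the case (V2). In the case (V1) the drift term is bounded by means of \eqref{e:coef1}.
\end{proof}

\begin{lemma}\label{l:action}
Let $\ell=\ell_t(y)$ and $\Phi(x)=(\ell+|x-y|)^{-d-\alpha(y)}$. Suppose that $f\in C^2(\Rd)$ and $|\nabla^kf|\leq\ell^{-k}t\,\Phi$ for $k=0,1,2$. Then $|\tL^yf|\leq c\Phi$, and
$$|\tL^xf(x)-\tL^yf(x)|\leq c\,\omega_t\,\Phi(x)\,,\qquad|x-y|\leq4\sqrt t\,.$$
\end{lemma}

\begin{proof}
The increment of $f$ in \eqref{e:Lell} is bounded by $c(|z|/\ell)^2t\Phi(x)$ for $|z|<\ell$, and by $t\Phi(x)+t\Phi(x+z)$ for $|z|\geq\ell$. By \eqref{e:conv},
$$\int_{|z|\geq\ell}\big(\Phi(x)+\Phi(x+z)\big)|z|^{-d-\alpha(y)}dz\leq c\,t^{-1}\Phi(x)\,.$$
The first claim now follows from \eqref{e:b}, and the second from Lemma~\ref{l:coef}.
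\end{proof}

\section{Levi's construction for short jumps}\label{sec:levi}

\subsection{The parametrix and its error}

We define
$$p^0_t(x,y):=\chi\Big(\frac{y-x}{\sqrt t}\Big)\,g_t^y(y-x)\,,\qquad q_t(x,y):=\tL[p^0_t(\cdot,y)](x)-\partial_tp_t^0(x,y)\,.$$
Both functions are jointly continuous, $q$ by dominated convergence. Lemmas~\ref{l:frozen} and~\ref{l:rho} give
\begin{equation}\label{e:p0}
0\leq p_t^0(x,y)\leq c\,t\rho_t(x,y)\ind_{|x-y|\leq2\sqrt t}\,,\qquad[p^0]\leq c\,.
\end{equation}
Let $\varepsilon_t:=\omega_t+t^{1-\alpha_2/2}$. This function is non-decreasing, it tends to $0$ as $t\to0^+$, and $\int_0^1\varepsilon_t\,dt/t<\infty$.

\begin{lemma}\label{l:q}
With $r=|x-y|$ we have
\begin{equation}\label{e:q}
|q_t(x,y)|\leq c\,\rho_t(x,y)\big(\varepsilon_t\ind_{r\leq4}+\ind_{\sqrt t/2\leq r\leq4}\big)\,.
\end{equation}
Consequently,
\begin{equation}\label{e:q2}
[q](t)\leq c\,\varepsilon_t/t\,,\qquad|q_t(x,y)|\leq c\,\varepsilon_t\,t^{-1-d/\alpha(y)}\,.
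\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $y$. Let $F=p_t^0(\cdot,y)$ and $F_0=g_t^y(y-\cdot)$, and let $\ell$, $\Phi$ be as in Lemma~\ref{l:action}. Since $\ell\leq\sqrt t$, Lemma~\ref{l:frozen} shows that constant multiples of $F$ and $F_0$ satisfy the hypothesis of Lemma~\ref{l:action}. For $r\leq4$ we have $\Phi(x)\asymp\rho_t(x,y)$.

Let $r<\sqrt t/2$. Then $\partial_tp_t^0(x,y)=\tL^yF_0(x)$, so
$$q_t(x,y)=(\tL^x-\tL^y)F(x)+\tL^y(F-F_0)(x)\,.$$
The first term is bounded by $c\omega_t\Phi(x)$. The function $F-F_0$ vanishes on $B(y,\sqrt t)$. Outside this ball it is bounded by $ct\cdot t^{-(d+\alpha(y))/2}\leq ct\Phi(x)$. Thus the second term is bounded by
$$ct\,\Phi(x)\int_{|z|\geq\sqrt t/2}\tn_y(z)\,dz\leq c\,t^{1-\alpha_2/2}\,\Phi(x)\,.$$

Let $\sqrt t/2\leq r\leq4\sqrt t$. Lemma~\ref{l:action} gives $|\tL^xF(x)|\leq c\Phi(x)$ and
$$|\partial_tp_t^0(x,y)|\leq ct^{-1}F_0(x)+|\tL^yF_0(x)|\leq c\Phi(x)\,.$$

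Let $r>4\sqrt t$. The support of $F$ lies in $B(y,2\sqrt t)\subseteq B(y,r/2)$, so $q_t(x,y)=\int F(w)\tn_x(w-x)\,dw$. This vanishes if $r>4$. Otherwise it is at most $cr^{-d-\alpha(x)}$, which by Lemma~\ref{l:comp} is comparable with $r^{-d-\alpha(y)}\asymp\Phi(x)$. This proves \eqref{e:q}.

The first inequality in \eqref{e:q2} follows from Lemma~\ref{l:rho}(b). For the second, note that $\rho_t(x,y)\leq t^{-1-d/\alpha(y)}$ always holds. If $r\geq\sqrt t/2$, then $D(x,y)\geq t^{\alpha_2/2}/4$, and we gain the factor $ct^{1-\alpha_2/2}$.
\end{proof}

\begin{lemma}\label{l:delta}
For $f\in C_c(\Rd)$ we have $\|p_t^0f-f\|_\infty\to0$ as $t\to0^+$.
\end{lemma}

\begin{proof}
By \eqref{e:p0} it suffices to show that $p_t^01\to1$ uniformly. Let $|x-y|\leq2\sqrt t$. Then $\ell:=\ell_t(y)\asymp\ell_t(x)$ by Lemma~\ref{l:comp}. From \eqref{e:Lell} and Lemma~\ref{l:coef} we get
$$t|\psi_x(\xi)-\psi_y(\xi)|\leq c\,\omega_t(1+|\ell\xi|^2)\,.$$
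Both $t\,{\rm Re}\,\psi_x(\xi)$ and $t\,{\rm Re}\,\psi_y(\xi)$ are at least $c^{-1}|\ell\xi|^{\alpha_1}-c$. So \eqref{e:fourier} yields $\|g_t^x-g_t^y\|_\infty\leq c\,\omega_t\ell_t(x)^{-d}$.

Fix $M\geq1$. For small $t$ we have $M\ell_t(x)\leq\sqrt t$ for all $x$, because $\alpha_2<2$. We compare $p_t^0(x,y)$ with $g_t^x(y-x)$ for $y\in B(x,M\ell_t(x))$. Outside this ball both are at most $c\rr_t(x,y)$. Hence $|p_t^01(x)-1|\leq cM^d\omega_t+cM^{-\alpha_1}$. Let $t\to0^+$ and then $M\to\infty$.
\end{proof}

\subsection{Construction of $\tp$}

We put
$$\tp:=\sum_{n=0}^\infty p^0\ca q^{\ca n}\,.$$
The kernels $p^0$ and $q$ vanish for $|x-y|>4$. By \eqref{e:p0} and Lemma~\ref{l:q} we can therefore apply Lemma~\ref{l:series} with $W(x,y)=e^{|x-y|}$. It shows that $\tp$ is continuous and
\begin{equation}\label{e:tp}
\tp=p^0+\tp\ca q\,,\qquad|\tp_t(x,y)|\leq c\,t\rho_t(x,y)e^{-|x-y|}\,,\qquad[W\tp]\leq c\,.
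\end{equation}

\begin{proposition}\label{p:repr}
Let $(\mu_t)_{t\in[0,1]}$ and $(\eta_t)_{t\in[0,1]}$ be measurable families of signed measures on $\Rd$ with bounded total variations. Suppose that
\begin{equation}\label{e:source}
\mu_t(f)=\mu_0(f)+\int_0^t\big(\mu_s(\tL f)+\eta_s(f)\big)ds\,,\qquad f\in C_c^\infty(\Rd)\,,\ t\in[0,1]\,.
\end{equation}
Then $\mu_t=\mu_0\tp_t+\int_0^t\eta_s\tp_{t-s}\,ds$ for $t\in(0,1]$.
\end{proposition}

\begin{proof}
By \eqref{e:source} and density, $s\mapsto\mu_s(f)$ is continuous for $f\in C_0(\Rd)$. Fix $f\in C_c^\infty(\Rd)$ and $0<\delta<t$. The function $\phi(s,x)=p^0_{t-s}f(x)$ is smooth on $[0,t-\delta]\times\Rd$ and has compact support. Also $(\partial_s+\tL)\phi=q_{t-s}f$. Passing to Riemann sums in time, we may use $\phi$ as a test function in \eqref{e:source}. This gives
$$\mu_{t-\delta}(p_\delta^0f)=\mu_0(p_t^0f)+\int_0^{t-\delta}\big(\mu_s(q_{t-s}f)+\eta_s(p^0_{t-s}f)\big)ds\,.$$
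We let $\delta\to0^+$, using Lemma~\ref{l:delta} and \eqref{e:q2}, and obtain
\begin{equation}\label{e:volterra}
\mu_t=\mu_0p_t^0+\int_0^t\eta_sp^0_{t-s}\,ds+\int_0^t\mu_sq_{t-s}\,ds\,.
\end{equation}
For large $b$ the last term is a contraction in the norm $\sup_te^{-bt}\|\mu_t\|_{TV}$, because $[q]$ is integrable. So \eqref{e:volterra} has at most one bounded solution. By \eqref{e:tp} the formula in the statement defines such a solution.
\end{proof}

We use the following classical result, see \cite[Chapter~4, Theorems~5.4 and~3.8]{EK}. Let $\mathcal A\colon C_c^\infty(\Rd)\to C_0(\Rd)$ be linear and satisfy the positive maximum principle. Suppose that $\mathcal A\chi(\cdot/n)\to0$ boundedly and pointwise as $n\to\infty$. Then the martingale problem for $\mathcal A$ has a c\`adl\`ag solution in $\Rd$ for every initial distribution.

Both $\tL$ and $\LL$ have these properties. The one-dimensional distributions of a solution for $\tL$ satisfy \eqref{e:source} with $\eta=0$. We apply Proposition~\ref{p:repr} to the solution started at $x$, and to its shift by the time $s$. By continuity we get, at every point,
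\begin{equation}\label{e:tpmarkov}
\tp_t\geq0\,,\qquad\tp_t1=1\,,\qquad\tp_s\tp_t=\tp_{s+t}\quad(s+t\leq1)\,,\qquad\tp_tf=f+\int_0^t\tp_s\tL f\,ds\,,
\end{equation}
where $f\in C_c^\infty(\Rd)$.

\subsection{Lower bound of $\tp$}

\begin{proposition}\label{p:lower}
There is $t_0=t_0(\sigma)\in(0,1]$ such that $\tp_t(x,y)\geq c\,\rr_t(x,y)$ for $t\leq t_0$ and $|x-y|\leq1$.
\end{proposition}

\begin{proof}
Let $r=|x-y|$ and $\ell=\ell_t(y)$.

\emph{Step 1.} We show that for every $M\geq1$ and all $t$ small enough in terms of $\sigma$ and $M$,
\begin{equation}\label{e:near}
\tp_t(x,y)\geq\tfrac12c_M\ell^{-d}\,,\qquad r\leq M\ell\,.
\end{equation}
For small $t$ we have $M\ell\leq\sqrt t$, so $p_t^0(x,y)\geq c_M\ell^{-d}$ by Lemma~\ref{l:frozen}. By \eqref{e:tp} and Lemma~\ref{l:rho}(a), $\tp_s(x,z)\leq cs^{-d/\alpha(x)}$ for all $z$. In $\int_0^t\tp_sq_{t-s}\,ds$ we use the first bound of \eqref{e:q2} for $s\geq t/2$, and the second for $s<t/2$. Then
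$$|(\tp\ca q)_t(x,y)|\leq c\,t^{-d/\alpha(x)}\int_0^t\varepsilon_s\frac{ds}s+c\,\varepsilon_t\,t^{-d/\alpha(y)}\,.$$
By Lemma~\ref{l:comp} this is $o(\ell^{-d})$, uniformly as $t\to0^+$. Now \eqref{e:near} follows from \eqref{e:tp}.

\emph{Step 2.} For $v\in\Rd$ and $a\in(0,1]$ let $\chi_{v,a}=\chi((\cdot-v)/a)$. By \eqref{e:Lell} with $a$ in place of $\ell$, and by \eqref{e:b}, we have $|\tL\chi_{v,a}(w)|\leq ca^{-\alpha(w)}$. Outside $B(v,2a)$ the function $\tL\chi_{v,a}$ is non-negative. So Lemma~\ref{l:comp} gives
\begin{equation}\label{e:bump}
\tL\chi_{v,a}\geq-c\,a^{-\alpha(v)}\ind_{B(v,2a)}\,.
\end{equation}

Let $M\geq1$, $a=M\ell$ and $8a\leq r\leq1$. In this step the constants do not depend on $M$. By \eqref{e:tpmarkov}, \eqref{e:bump} for $\chi_{x,r/4}$, and Lemma~\ref{l:comp}, for $s\leq t$,
$$\int_{B(x,r/2)}\tp_s(x,w)\,dw\geq1-c\,t\,r^{-\alpha(y)}\geq1-cM^{-\alpha_1}\,.$$
The ball $B(x,r/2)$ is disjoint from $B(y,2a)$, and its points are at distance less than $2r\leq2$ from the points of $B(y,a)$. With Lemma~\ref{l:comp} this gives
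$$\tL\chi_{y,a}(w)\geq c\,a^dr^{-d-\alpha(y)}\,,\qquad w\in B(x,r/2)\,.$$
For $w\in B(y,2a)$ and $s\leq t$ we have $\tp_s(x,w)\leq ctr^{-d-\alpha(y)}$ by \eqref{e:tp}. Note that $ta^{-\alpha(y)}\leq M^{-\alpha_1}$. Combining these bounds with \eqref{e:bump} we find constants $c_1,c_2>0$ such that
$$\tp_t\chi_{y,a}(x)=\int_0^t\tp_s\tL\chi_{y,a}(x)\,ds\geq t\,a^dr^{-d-\alpha(y)}\big(c_1-c_2M^{-\alpha_1}\big)\,.$$

\emph{Step 3.} Fix $M=M(\sigma)$ such that the last bracket is at least $c_1/2$. For small $t$ and $8M\ell\leq r\leq1$, \eqref{e:tpmarkov} and \eqref{e:near} with $2M$ give
$$\tp_{2t}(x,y)\geq\int_{\Rd}\tp_t(x,w)\chi_{y,a}(w)\tp_t(w,y)\,dw\geq c\,t\,r^{-d-\alpha(y)}\,.$$
For $r\leq8M\ell$ we use \eqref{e:near} at the time $2t$ with $8M$. In both cases $\tp_{2t}(x,y)\geq c\rr_{2t}(y,x)$, and it remains to apply Lemma~\ref{l:rho}(a).
\end{proof}

\section{Main results}\label{sec:main}

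\subsection{Adding the long jumps}

Let
$$K(x,y):=\nu_x(y-x)-\tn_x(y-x)\,,\qquad k(x):=\int_{\Rd}K(x,y)\,dy\,.$$
The kernel $K$ equals $c_0$ for $|x-y|<2$ and $\nu_x(y-x)$ otherwise. Hence $K\asymp J$, and $k$ is continuous and bounded by some $\Lambda=\Lambda(\sigma)$. Since $\int_{|z|<1}z\,dz=0$, in all three cases
$$\LL f=\tL f+Kf-kf\,.$$
We also note that $J\leq1$ and that $J$ has bounded integrals in each variable. In particular $J^n\leq c^n$.

\begin{lemma}\label{l:Kp}
We have $K\tp_t\asymp J$ for $t\in(0,1]$.
\end{lemma}

\begin{proof}
It suffices to consider $J\tp_t$. For all $x,y,z$,
$$(1+|z-y|)^{-d-2}\leq J(x,z)/J(x,y)\leq(1+|z-y|)^{d+2}\,.$$
The upper bound follows from the last inequality in \eqref{e:tp}. For $t\leq t_0$, Proposition~\ref{p:lower} and Lemma~\ref{l:rho} give $\int_{B(y,1)}\tp_t(z,y)\,dz\geq c$, and so $J\tp_t\geq cJ$. For general $t$ we write $\tp_t=(\tp_{t/n})^n$ with $n=\lceil1/t_0\rceil$ and iterate.
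\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exist}]
Let
$$H_t(x,y):=K\tp_t(x,y)+(\Lambda-k(x))\,\tp_t(x,y)\geq0\,.$$
This kernel is continuous, as we see by dominated convergence in $\int K(x,x+z)\tp_t(x+z,y)\,dz$. By \eqref{e:tp}, Lemma~\ref{l:Kp} and $\rho\geq c$, Lemma~\ref{l:series} applies to $\tp$ and $H$ with $W\equiv1$. We define
$$U:=\sum_{n=0}^\infty\tp\ca H^{\ca n}\,,\qquad p(t,x,y)=p_t(x,y):=e^{-\Lambda t}U_t(x,y)\,.$$
Then $p$ is non-negative and continuous, and $U=\tp+U\ca H$.

Let $(\mu_t)$ be any measurable family of probability measures such that $\mu_t(f)=\mu_0(f)+\int_0^t\mu_s(\LL f)\,ds$ for $f\in C_c^\infty(\Rd)$. The measures $e^{\Lambda t}\mu_t$ satisfy \eqref{e:source} with $\eta_t=e^{\Lambda t}\mu_t(K+\Lambda-k)$. By Proposition~\ref{p:repr},
$$e^{\Lambda t}\mu_t=\mu_0\tp_t+\int_0^te^{\Lambda s}\mu_sH_{t-s}\,ds\,.$$
The measures $\mu_0U_t$ solve the same equation. Since $[H]$ is bounded, Gronwall's lemma gives $\mu_t=\mu_0p_t$.

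The martingale problem for $\LL$ has a solution for every initial distribution. We have just determined its one-dimensional distributions. Hence $p_t1=1$, the identity \eqref{e:forward} holds, and $p$ is unique. The same argument for $T\kappa$ extends these statements to all $t>0$. Finally, if the one-dimensional distributions are determined for every initial distribution, then the solution is unique in law and Markov \cite[Chapter~4, Theorem~4.2]{EK}.
\end{proof}

Let $\Pi_t:=\int_0^tp_s\,ds$.

\begin{proposition}\label{p:last}
We have $p_t\asymp\tp_t+\Pi_tJ$ on $\Rd\times\Rd$ for $t\in(0,1]$.
\end{proposition}

\begin{proof}
From $U=\tp+U\ca H$ and $U\geq p$ we get $e^\Lambda p\geq\tp+p\ca(K\tp)$. Next, we apply Proposition~\ref{p:repr} with $\mu_0=\delta_x$, $\mu_t=p_t(x,y)\,dy$ and $\eta_t=\mu_t(K-k)$. Dropping the negative term, we get $p\leq\tp+p\ca(K\tp)$ for almost every $y$. By Lemma~\ref{l:Kp}, $(p\ca(K\tp))_t\asymp\Pi_tJ$. The functions $p_t$, $\tp_t$ and $\Pi_tJ$ are continuous in $y$, so the claim holds for every $y$.
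\end{proof}

\subsection{Proofs of Theorems~\ref{t:local} and~\ref{t:global}}

We put
$$E_\gamma:=\sum_{n=1}^\infty\frac{\gamma^{n-1}}{(n-1)!}J^n\,,\qquad\text{so that}\qquad\Theta_\gamma(t,x,y)=\ind_{|x-y|\leq1}\rr_t(x,y)+G_tE_{\gamma t}(x,y)\,.$$
Since $n\leq2^n$, we have $\gamma JE_\gamma\leq E_{2\gamma}$. Further, $G_t1\asymp t$, and therefore
\begin{equation}\label{e:GJ}
G_tJ(x,y)\geq c\,t\,(1+|x-y|)^{-d-2}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:global}{\rm(1)}]
We iterate the two inequalities of Proposition~\ref{p:last}. The remainder after $N$ steps is at most $c^{N+1}/N!$, because $J^n\leq c^n$ and $p_s1=1$. Thus for some $C=C(\sigma)\geq1$,
\begin{equation}\label{e:iter}
C^{-1}\Big(\tp_t+\int_0^t\tp_sE_{(t-s)/C}\,ds\Big)\leq p_t\leq C\Big(\tp_t+\int_0^t\tp_sE_{C(t-s)}\,ds\Big).
\end{equation}
By \eqref{e:tp}, Lemma~\ref{l:rho}(a) and \eqref{e:GJ},
$$\tp_t\leq c\,\ind_{|x-y|\leq1}\rr_t+c\,G_tJ\,,\qquad\int_0^t\tp_s\,ds\leq c\,G_t+c\,t\,G_tJ\,.$$
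As $CtJE_{Ct}\leq E_{2Ct}$, the right-hand side of \eqref{e:iter} is at most $c\,\Theta_{2C}$.

On the left-hand side we keep only $s\leq t_0t/2$. For $\theta\in(0,1]$ we have $\rr_{\theta s}\geq\theta\rr_s$, hence $G_{\theta t}\geq\theta^2G_t$. By Proposition~\ref{p:lower},
$$p_t\geq c\,G_{t_0t/2}E_{t/(2C)}\geq c\,G_tE_{t/(2C)}\,.$$
It remains to check that $p_t\geq c\rr_t$ for $|x-y|\leq1$. For $t\leq t_0$ this follows from \eqref{e:iter} and Proposition~\ref{p:lower}. For $t>t_0$ the function $\rr_t$ is bounded, while $p_t\geq cG_tJ\geq c$ by \eqref{e:GJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
Here the constants may depend on $R$. For $|x-y|\leq R$ we have $\rr_t\geq ct$, whereas $G_tE_{\gamma t}\leq ct$ for each fixed $\gamma$. So the upper bound follows from Theorem~\ref{t:global}(1). The lower bound for $|x-y|\leq1$ is contained in that theorem. For $1<|x-y|\leq R$ we have $\rr_t\leq t$, and $p_t\geq cG_tJ\geq ct$ by \eqref{e:GJ}.
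\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}{\rm(2)}]
Fix $x$. For $r\geq1$ let
$$A(t,r):=\int_0^t\E^x\big[r^{-d-\alpha(X_s)}\big]ds=\int_{\Rd}\Pi_t(x,z)\,r^{-d-\alpha(z)}\,dz\,.$$
This is non-decreasing in $t$, and $tr^{-d-2}\leq A(t,r)\leq tr^{-d-\alpha_1}$.

We begin with the upper bound. Fix $r\geq1$ and put
$$\vartheta(w):=\big(1\wedge|w-x|/r\big)^{d+2}\,,\qquad N(t):=\sup_w\vartheta(w)p_t(x,w)\,.$$
By \eqref{e:tp} we have $|w-x|^{d+2}\,\tp_t(x,w)\leq ct$. Hence $\vartheta(w)\tp_t(x,w)\leq cA(t,r)$, and $N$ is bounded by Proposition~\ref{p:last}. We claim that
\begin{equation}\label{e:theta}
\vartheta(w)J(z,w)\leq c\,\vartheta(z)J(z,w)+c\,r^{-d-\alpha(z)}\,.
\end{equation}
If $|z-x|\geq|w-x|/2$, then $\vartheta(w)\leq c\vartheta(z)$. Otherwise $|z-w|\geq|w-x|/2$, and the left-hand side is at most
$$c\,\big(1\wedge|w-x|/r\big)^{d+\alpha(z)}|w-x|^{-d-\alpha(z)}\leq c\,r^{-d-\alpha(z)}\,.$$
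Proposition~\ref{p:last} and \eqref{e:theta} now give $N(t)\leq cA(t,r)+c\int_0^tN(s)\,ds$. By Gronwall's lemma $N(t)\leq cA(t,r)$. Since $\vartheta(y)=1$ for $|y-x|=r$, we have proved
\begin{equation}\label{e:Aup}
p_t(x,y)\leq c\,A(t,|x-y|)\,,\qquad|x-y|\geq1\,.
\end{equation}

For the lower bound let $r=|x-y|\geq1$. If $|z-x|\leq r$, then $J(z,y)\geq cr^{-d-\alpha(z)}$. By Proposition~\ref{p:last},
\begin{equation}\label{e:Alow}
p_t(x,y)\geq c\int_{|z-x|\leq r}\Pi_t(x,z)\,r^{-d-\alpha(z)}\,dz\,.
\end{equation}
By \eqref{e:Aup} and Fubini's theorem, for $s\leq t$,
$$\int_{|z-x|>r}p_s(x,z)\,dz\leq c\int_r^\infty A(t,u)\,u^{d-1}du\leq c\,r^dA(t,r)\,.$$
So the part of $A(t,r)$ that is missing in \eqref{e:Alow} is at most $cr^{-\alpha_1}A(t,r)$. This is at most $A(t,r)/2$ if $r\geq r_0=r_0(\sigma)$, which proves the lower bound for such $r$. For $1\leq r\leq r_0$ we have $A(t,r)\leq t\leq c\,p_t(x,y)$ by Theorem~\ref{t:local}.
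\end{proof}

\subsection{Proof of Theorem~\ref{t:tails}}

(1) By Theorem~\ref{t:global}(2) it suffices to study $A(t,r)$ as $r\to\infty$. The function $\Pi_t(x,\cdot)$ is integrable, and it is positive everywhere by Theorem~\ref{t:global}(1). By dominated convergence,
$$\lim_{r\to\infty}r^{d+\alpha_*}A(t,r)=\int_{\{\alpha=\alpha_*\}}\Pi_t(x,z)\,dz\,.$$
For every $a>\alpha_*$ the set $\{\alpha<a\}$ is open and non-empty, so $\liminf_{r\to\infty}r^{d+a}A(t,r)>0$. These two facts give all the claims.

\smallskip
(2) By Theorems~\ref{t:local} and~\ref{t:global}(2),
$$c^{-1}\big(G_t(x,z)+t^2\ind_{x+[0,1]^d}(z)\big)\leq\Pi_t(x,z)\leq c\big(G_t(x,z)+t^2(1+|x-z|)^{-d-\alpha_1}\big)\,.$$
We integrate against $r^{-d-\alpha(z)}dz$. The integral of $r^{-\alpha(z)}$ is the same over all translates of $[0,1]^d$, and $(1+|j|)^{-d-\alpha_1}$ is summable over $j\in\mathbb Z^d$. The claim follows from Theorem~\ref{t:global}(2).

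\smallskip
(3) Fix $t$ and $x$, and let $\pi_n:=G_tJ^n(x,\cdot)$ for $n\geq0$. These functions are integrable, and they are positive everywhere for $n\geq1$. We prove by induction that
\begin{equation}\label{e:chain}
\pi_{n-1}(y)=o(\pi_n(y))\quad\text{as }|y|\to\infty\,,\qquad n\geq1\,.
\end{equation}
For $n=1$ this holds because $\pi_0$ has compact support. Suppose that it holds for some $n$. Given $\delta>0$, choose $L$ such that $\pi_{n-1}\leq\delta\pi_n$ outside $B(0,L)$. Let $a_L:=\min_{|z|\leq L}\alpha(z)$. Then $a_L>\alpha_*$, since the infimum is not attained. As $|y|\to\infty$,
$$\pi_n(y)=\int_{\Rd}\pi_{n-1}(z)J(z,y)\,dz\leq\delta\,\pi_{n+1}(y)+O\big(|y|^{-d-a_L}\big)\,.$$
Choose $a\in(\alpha_*,a_L)$ and a ball on which $\alpha<a$. Integrating $\pi_n(z)J(z,y)$ over this ball we get $\liminf_{|y|\to\infty}|y|^{d+a}\pi_{n+1}(y)>0$. Hence $\limsup_{|y|\to\infty}\pi_n(y)/\pi_{n+1}(y)\leq\delta$, and \eqref{e:chain} follows.

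Let $C$ be the constant of Theorem~\ref{t:global}, and put
$$u_n(y):=\frac{(t/C)^{n-1}}{(n-1)!}\,\pi_n(y)\,,\qquad\varepsilon:=\frac1{2C^2}\,.$$
Since $G_{\varepsilon t}\leq G_t$, for $|x-y|>1$ we have
$$p(t,x,y)\geq C^{-1}\sum_{n\geq1}u_n(y)\,,\qquad p(\varepsilon t,x,y)\leq C\sum_{n\geq1}2^{1-n}u_n(y)\,.$$
The first inequality and \eqref{e:chain} give $\pi_n(y)=o(p(t,x,y))$ for each $n$. The second one then yields
$$\limsup_{|y|\to\infty}\frac{p(\varepsilon t,x,y)}{p(t,x,y)}\leq C^2\,2^{-N}$$
for every $N\geq1$. This completes the proof.\qed

\section{Appendix -- the bound function}\label{sec:app}

Only \eqref{e:bounds} and \eqref{e:dini} are used in this section.

\subsection{Properties of $\rho$}

\begin{lemma}\label{l:comp}
If $0<u\leq4$ and $|x-y|\wedge1\leq4\sqrt u$, then $u^{\alpha(x)}\asymp u^{\alpha(y)}$ and $u^{1/\alpha(x)}\asymp u^{1/\alpha(y)}$.
\end{lemma}

\begin{proof}
It suffices to bound $|\alpha(x)-\alpha(y)||\log u|$. This is clear for $u\geq4^{-4}$. Otherwise $|x-y|\leq u^{1/4}<1$, and \eqref{e:dini} gives the bound $4\omega(1)$.
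\end{proof}

\begin{lemma}\label{l:rho}
Let $R\geq1$. The constants in the statements involving $R$ may depend on it.
\begin{enumerate}
\item[\rm(a)] We have $D(x,y)\asymp D(y,x)$ and
$$c\leq\rho_t(x,y)\asymp\rho_t(y,x)\asymp\big(\ell_t(y)+|x-y|\wedge1\big)^{-d-\alpha(y)}\,.$$
If $|x-y|\leq R$, then $t\rho_t(x,y)\asymp\rr_t(x,y)\asymp\rr_t(y,x)$.
\item[\rm(b)] For $a\in(0,1]$,
$$\int_{|x-y|\leq R}\rho_t(x,y)\,dx\asymp t^{-1}\,,\qquad\int_{a\leq|x-y|\leq R}\rho_t(x,y)\,dx\leq c\,a^{-\alpha_2}\,.$$
The same holds for the integrals in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{l:comp} with $u=|x-y|\wedge1$ gives $D(x,y)\asymp D(y,x)$. Next let $u=t+D(x,y)\leq2$. Since $\alpha(y)<2$, we have $|x-y|\wedge1\leq\sqrt u$. So Lemma~\ref{l:comp} gives
\begin{equation}\label{e:swap}
\rho_t(x,y)\asymp\big(t+D(x,y)\big)^{-1-d/\alpha(x)}\asymp\rho_t(y,x)\,.
\end{equation}
The rest of (a) follows from the definition \eqref{e:rho}. In (b) the exponent $\alpha(y)$ does not depend on the variable of integration, and we use polar coordinates. For the integrals in $y$ we apply \eqref{e:swap} first.
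\end{proof}

\subsection{A 3G-type inequality}

\begin{lemma}\label{l:3G}
There is $c_*=c_*(\sigma)\geq1$ such that for $0<s<t\leq1$ and $x,y,z\in\Rd$,
$$\rho_s(x,z)\wedge\rho_{t-s}(z,y)\leq c_*\,\rho_t(x,y)\,.$$
\end{lemma}

\begin{proof}
One of the distances $|x-z|$, $|z-y|$ is at least $|x-y|/2$. Hence $D(z,x)\geq D(y,x)/4$ or $D(z,y)\geq D(x,y)/4$. By Lemma~\ref{l:rho}(a), $D(x,y)\leq c(D(x,z)+D(z,y))$. So one of the numbers $s+D(x,z)$ and $t-s+D(z,y)$ is at least $c(t+D(x,y))$.

If it is the second, then $\rho_{t-s}(z,y)\leq c\rho_t(x,y)$ by \eqref{e:rho}. If it is the first, then \eqref{e:swap}, used twice, gives
$$\rho_s(x,z)\leq c\big(s+D(x,z)\big)^{-1-d/\alpha(x)}\leq c\big(t+D(x,y)\big)^{-1-d/\alpha(x)}\leq c\,\rho_t(x,y)\,.\qedhere$$
\end{proof}

\subsection{Convolution inequalities}

For $a\in[\alpha_1,\alpha_2]$ and $\ell>0$,
\begin{equation}\label{e:conv}
\int_{\Rd}(\ell+|x-z|)^{-d-a}(\ell+|z|)^{-d-a}\,dz\leq c\,\ell^{-a}(\ell+|x|)^{-d-a}\,,
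\end{equation}
because one of $|z|$, $|x-z|$ is at least $|x|/2$.

\begin{lemma}\label{l:series}
Let $W\equiv1$ or $W(x,y)=e^{|x-y|}$. Let $F$ and $H$ be continuous on $(0,1]\times\Rd\times\Rd$. Suppose that for some $A>0$ and $m\in L^1(0,1)$,
$$W|F_t|\leq A\,t\rho_t\,,\qquad[WF]\leq A\,,\qquad W|H_t|\leq A\,\rho_t\,(1+|x-y|)^{-d-\alpha_1}\,,\qquad[WH]\leq m\,.$$
Then the series $U=\sum_{n\geq0}F\ca H^{\ca n}$ converges absolutely to a continuous function, and $U=F+U\ca H$. Moreover, $W|U_t|\leq Ct\rho_t$ and $[WU]\leq C$ with $C=C(\sigma,A,m)$.
\end{lemma}

\begin{proof}
Let $F^{(0)}=F$ and $F^{(n+1)}=F^{(n)}\ca H$. Choose $b\geq0$ such that $c_*\int_0^1e^{-bt}m(t)\,dt\leq1/2$, and put
$$a_n:=\sup_te^{-bt}[WF^{(n)}](t)\,,\qquad A_n:=\sup_{t,x,y}\frac{e^{-bt}W(x,y)|F^{(n)}_t(x,y)|}{t\rho_t(x,y)}\,.$$
Since $W(x,y)\leq W(x,z)W(z,y)$, Fubini's theorem gives $a_{n+1}\leq a_n/2$. Consider
$$u=e^{-bs}W(x,z)|F_s^{(n)}(x,z)|\,,\qquad v=e^{-b(t-s)}W(z,y)|H_{t-s}(z,y)|\,.$$
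We have $u\leq A_nt\rho_s(x,z)$ and $v\leq A\rho_{t-s}(z,y)$. By Lemma~\ref{l:3G},
$$uv\leq c_*\,\rho_t(x,y)\,\big(A_nt\,v+A\,u\big)\,.$$
Integrating in $z$ and $s$ we get $A_{n+1}\leq A_n/2+c_*Aa_n$. Therefore $\sum_n(a_n+A_n)\leq C$. This gives the bounds, the equation for $U$, and uniform convergence for $t$ bounded away from zero.

It remains to prove that each $F^{(n)}$ is continuous. Suppose that this is known for some $n$. Let $t\geq t_1>2\delta>0$. The part of the integral $F^{(n)}\ca H$ with $s\in[\delta,t-\delta]$ is continuous by dominated convergence. Indeed, there $F^{(n)}$ is bounded, and $|H|$ is at most a constant times $(1+|z-y|)^{-d-\alpha_1}$. The remaining part is at most $C'(\delta+\int_0^\delta m(s)\,ds)$, where $C'$ depends on $t_1$ but not on $\delta,t,x,y$. Letting $\delta\to0^+$ we conclude that $F^{(n+1)}$ is continuous.
\end{proof}

\end{document}
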